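\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title[Counting and equidistribution via an energy estimate]{Counting and equidistribution on countable Markov shifts via an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the counting and equidistribution theorems of Bray, Canary, Kao and Martone for potentials on topologically mixing countable Markov shifts with (BIP). The only result we quote is the existence of the leading eigenfunction and eigenmeasure of one real transfer operator. The proof also shows that the entropy gap at infinity can be weakened to a finite mean condition.
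\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof of Theorems A and B of Bray, Canary, Kao and Martone \cite{BCKM}, which count the closed orbits of a potential on a countable Markov shift and describe their distribution. The original proof combines the renewal theorem of Kesseb\"ohmer and Kombrink \cite{KK}, which rests on the spectral theory of complex transfer operators, with several large deviation estimates.

We use neither ingredient. We prove the renewal theorem that we need by expanding a square. We then weight each periodic point by the value of the potential there, which makes large deviations unnecessary. The argument involves no spectral gap, no Fourier or complex analysis, no Tauberian theorem and no derivative of the pressure.

\medskip\noindent
{\bf General thermodynamical results:}
Throughout, $(\Sigma^+,\sigma)$ is a one-sided Markov shift on a countable alphabet $\mathcal A$ which is topologically mixing and has the big images and pre-images property (BIP). The Gurevich pressure is denoted by $P$. These notions are recalled in Section \ref{background}.

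Let $f:\Sigma^+\to\mathbb R$ be locally H\"older continuous. Write $S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i$ and $\Fix^n=\{x\ |\ \sigma^nx=x\}$. The numbers $S_nf(x)$ with $n\ge1$ and $x\in\Fix^n$ are the \emph{periods} of $f$, and $f$ is \emph{non-arithmetic} if they generate a dense subgroup of $\mathbb R$. It is \emph{eventually positive} if there are $N_0\in\mathbb N$ and $B>0$ with $S_nf>B$ for all $n\ge N_0$.

For $a\in\mathcal A$, let $I(f,a)$ and $S(f,a)$ be the infimum and supremum of $f$ on $\{x\ |\ x_1=a\}$. Following \cite{BCKM}, $f$ has a \emph{weak entropy gap at infinity} if $\sum_a e^{-sS(f,a)}$ has a finite critical exponent $d(f)>0$ and $P(-\delta f)=0$ for some $\delta>d(f)$. We will say that $f$ has \emph{finite mean at $\delta$} if
\begin{equation}\label{finite mean}
\sum_{a\in\mathcal A}\big(1+|S(f,a)|\big)e^{-\delta S(f,a)}<\infty.
\end{equation}
This is a weaker condition, see Lemma \ref{gap} and Remark \ref{example}.

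We first state the counting theorem. Set
$$\mathcal M_f(n,t)=\{x\in\Fix^n\ |\ S_nf(x)\le t\}\qquad\text{and}\qquad M_f(t)=\sum_{n\ge1}\frac1n\#\mathcal M_f(n,t).$$

\begin{thmx}[Growth rate of closed orbits]\label{counting}
Let $f$ be a locally H\"older continuous, eventually positive, non-arithmetic potential on a topologically mixing countable Markov shift with (BIP), and let $\delta>0$ satisfy $P(-\delta f)=0$. If $f$ has a weak entropy gap at infinity, or more generally has finite mean at $\delta$, then
$$\lim_{t\to\infty}\frac{\delta t}{e^{\delta t}}\,M_f(t)=1.$$
\end{thmx}

Theorem \ref{counting} is the case $g=f$ of the next result.

\begin{thmx}[Equidistribution]\label{equidistribution}
Let $f$ and $\delta$ be as in Theorem \ref{counting}, and let $\mu$ be the equilibrium state of $-\delta f$. If $g:\Sigma^+\to\mathbb R$ is uniformly continuous and $|g|\le C(1+|f|)$ for some $C>0$, then
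$$\lim_{t\to\infty}\frac{\delta t}{e^{\delta t}}\sum_{n\ge1}\frac1n\sum_{x\in\mathcal M_f(n,t)}\frac{S_ng(x)}{S_nf(x)}=\frac{\int g\,d\mu}{\int f\,d\mu}.$$
\end{thmx}

In \cite[Theorem B]{BCKM}, $g$ is locally H\"older continuous and eventually positive, and $f-g$ is bounded. Such a $g$ satisfies our hypotheses and has $\int g\,d\mu>0$, so we recover that statement.

A \emph{prime orbit} $\lambda$ is the $\sigma$-orbit of a periodic point $x$. We set $\ell_g(\lambda)=S_ng(x)$, where $n$ is the least period of $x$. A \emph{closed orbit} is a prime orbit traversed $j\ge1$ times, which multiplies $\ell_g$ by $j$. When $\inf f>0$, these are the closed orbits of the suspension flow with roof $f$, and $\ell_f$ is their length.

\begin{cor}[Prime and closed orbits]\label{orbits}
In the setting of Theorem \ref{equidistribution},
$$\lim_{t\to\infty}\frac{\delta t}{e^{\delta t}}\sum_{\ell_f(\lambda)\le t}\frac{\ell_g(\lambda)}{\ell_f(\lambda)}=\frac{\int g\,d\mu}{\int f\,d\mu},$$
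whether $\lambda$ ranges over prime orbits or over all closed orbits. In particular, the number of orbits of either kind with $\ell_f(\lambda)\le t$ is asymptotic to $e^{\delta t}/\delta t$.
\end{cor}

\medskip\noindent
{\bf Applications:}
The roof functions of cusped Hitchin representations satisfy the hypotheses above, by \cite[Theorem D]{BCKM}. The counting and equidistribution results for these representations therefore no longer depend on complex transfer operators. We do not revisit Theorems C and D of \cite{BCKM}, whose proofs are independent of the counting argument.

\medskip\noindent
{\bf Historical remarks:}
For finite alphabets, the prime orbit theorem is due to Parry and Pollicott \cite{PP}, who used zeta functions, and Lalley \cite{lalley} gave a proof through renewal theory. For countable alphabets, the closest work besides \cite{BCKM} and \cite{KK} is that of Pollicott and Urba\'nski \cite{PU}. They count pre-images and periodic points of strongly regular conformal systems, and note that their method extends to summable H\"older potentials. It passes through complex transfer operators, continuation of Poincar\'e series and a Tauberian theorem. Recently, Iommi, Riquelme and Velozo \cite{IRV} used large deviations to prove equidistribution of normalized periodic orbit measures without (BIP). For geodesic flows, Roblin \cite{roblin} showed that a finite Bowen--Margulis measure suffices for equidistribution of closed geodesics, and (\ref{finite mean}) plays the same role here.

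Several of our steps are borrowed. The normalization in Section \ref{normalization} is standard. The bound in Lemma \ref{bound}, and the comparison of periodic points with pre-images in Section \ref{preparing}, go back to Lalley \cite{lalley} and are used in \cite{BCKM}. The weighted count is the analogue of Chebyshev's function, as in \cite{PP}.

Theorem \ref{renewal} belongs to the family of renewal theorems in \cite{kesten,GH,lalley,KK}, and we claim no novelty for its statement. Its proof follows the classical plan of Erd\H os, Feller and Pollard \cite{EFP} and Feller \cite[Chapter XI]{feller}: show that the renewal function flattens out, then find its value by integrating the renewal equation. The flattening is usually deduced from a lemma of Choquet--Deny type \cite{CD}. We obtain it from the familiar computation showing that a Green potential has finite Dirichlet energy. Squared increments serve a similar purpose in Raugi's proof \cite{raugi} of the Choquet--Deny theorem. What is new, to our knowledge, is the use of this computation to count closed orbits, and the resulting proof of Theorems \ref{counting} and \ref{equidistribution}.

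\medskip\noindent
{\bf Outline of paper:}
Section \ref{background} states the one theorem that we quote, and Section \ref{normalization} uses it to normalize the potential. Section \ref{renewal section} proves the renewal theorem. Section \ref{preparing} passes from pre-images to periodic points, and Section \ref{final} deduces the results stated above.

\section{Background from the Thermodynamic Formalism}\label{background}

In this section, we fix notation and state the real Ruelle--Perron--Frobenius theorem.

The space $\Sigma^+$ consists of the sequences $x=(x_i)_{i\ge1}$ in $\mathcal A$ all of whose transitions $x_ix_{i+1}$ are allowed by a fixed $0$--$1$ matrix, and $\sigma$ deletes the first letter. \emph{Topological mixing} means that any two letters are joined by allowed words of every sufficiently large length. It implies that $\bigcup_n\sigma^{-n}(x)$ is dense for every $x$. Property \emph{(BIP)} means that some finite set of letters contains a predecessor and a successor of every letter.

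Let $\Lambda_k$ be the set of non-empty cylinders $[a_1,\dots,a_k]=\{x\ |\ x_i=a_i\text{ for }i\le k\}$. Let $\var_k(\varphi)$ be the supremum of the oscillations of a function $\varphi$ on these cylinders. Then $\varphi$ is \emph{uniformly continuous} if $\var_k(\varphi)\to0$. It is \emph{locally H\"older continuous} if there are $A,\alpha>0$ with $\var_k(\varphi)\le Ae^{-\alpha k}$ for all $k\ge1$. In that case its \emph{Gurevich pressure} and \emph{transfer operator} are
$$P(\varphi)=\lim_{n\to\infty}\frac1n\log\sum_{x\in\Fix^n\cap[a]}e^{S_n\varphi(x)}\qquad\text{and}\qquad \mathcal L_\varphi u(x)=\sum_{\sigma y=x}e^{\varphi(y)}u(y),$$
where $a$ is any letter.

\begin{thm}[{Mauldin--Urba\'nski \cite[Thms.\ 2.2.9 and 2.4.3, Cor.\ 2.7.5]{MU}, Sarig \cite{sarig}}]\label{RPF}
Let $\varphi$ be a locally H\"older continuous function on a topologically mixing countable Markov shift with (BIP). Assume that $P(\varphi)=0$ and $\sum_a(1+|S(\varphi,a)|)e^{S(\varphi,a)}<\infty$. Then there are a positive, locally H\"older continuous function $h$ with $\log h$ bounded, and a Borel probability measure $\nu$ which is positive on every non-empty cylinder, such that
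$$\mathcal L_\varphi h=h,\qquad \mathcal L_\varphi^*\nu=\nu\qquad\text{and}\qquad\int h\,d\nu=1.$$
The measure $h\nu$ is $\sigma$-invariant and is the unique equilibrium state of $\varphi$.
\end{thm}

\section{Entropy gaps and normalization}\label{normalization}

In this section, we reduce to a potential $F$ for which the numbers $e^{-F}$ are transition probabilities. We begin with the only use that we make of the entropy gap.

\begin{lem}\label{gap}
If $f$ is locally H\"older continuous and eventually positive, has a weak entropy gap at infinity, and $P(-\delta f)=0$, then $f$ has finite mean at $\delta$.
\end{lem}

\begin{proof}
On $\Fix^n$ we have $N_0S_nf=S_{nN_0}f\ge nB$. So $s\mapsto P(-sf)$ is strictly decreasing where it is finite, and its only zero is $\delta$. Hence $\delta>d(f)$. Choose $s\in(d(f),\delta)$. Since $\sum_ae^{-sS(f,a)}$ converges, the numbers $S(f,a)$ are bounded below. So $(1+|S(f,a)|)e^{-(\delta-s)S(f,a)}$ is bounded, and (\ref{finite mean}) follows.
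\end{proof}

\begin{rem}\label{example}
The converse fails. On the full shift with alphabet $\{2,3,\dots\}$, let $f(x)=\log(x_1\log^3x_1)+c$, with $c$ chosen so that $\sum_ae^{-S(f,a)}=1$. Then $\inf f>0$, $P(-f)=0$ and $f$ has finite mean at $1$, but $d(f)=1$. The potential is non-arithmetic, since its values at consecutive letters have non-zero differences tending to $0$.
\end{rem}

For the rest of the paper, $f$ and $\delta$ are as in Theorem \ref{counting}, so (\ref{finite mean}) holds. We apply Theorem \ref{RPF} to $\varphi=-\delta f$ and set
$$\mu=h\nu,\qquad F=\delta f+\log h\circ\sigma-\log h,\qquad \bar F=\int F\,d\mu.$$

\begin{lem}\label{properties}
The function $F$ is locally H\"older continuous, $F-\delta f$ is bounded, and $S_nF=\delta S_nf$ on $\Fix^n$. Moreover:
\begin{enumerate}
\item We have $F\ge0$. For every $x\in\Sigma^+$ and every Borel function $u\ge0$,
\begin{equation}\label{markov}
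\sum_{\sigma y=x}e^{-F(y)}=1\qquad\text{and}\qquad\int u\,d\mu=\int\sum_{\sigma y=x}e^{-F(y)}u(y)\,d\mu(x).
\end{equation}
\item There is $N\in\mathbb N$ with $S_NF\ge1$. Every period of $F$ is at least $1/N$.
\item There are positive numbers $\epsilon_k\to0$ such that $|S_nF(x)-S_nF(y)|\le\epsilon_k$ whenever $x$ and $y$ have the same first $n+k$ letters.
\item The sum $Z=\sum_a(1+S(F,a))e^{-I(F,a)}$ is finite, and $0<\bar F=\delta\int f\,d\mu<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The opening claims hold because $\log h$ is bounded and locally H\"older continuous. The identity $\mathcal L_{-F}u=h^{-1}\mathcal L_{-\delta f}(hu)$ gives (\ref{markov}), and the first half of (\ref{markov}) forces $F\ge0$.

For (2), note that $S_{jN_0}F\ge\delta jB-2\|\log h\|_\infty$, and take $N=jN_0$ with $j$ large. On $\Fix^n$ we then have $NS_nF=S_{nN}F\ge n$. For (3), take $\epsilon_k=\sum_{j>k}Ae^{-\alpha j}$, where $A$ and $\alpha$ are H\"older constants of $F$.

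Both $I(F,a)$ and $S(F,a)$ stay within a bounded distance of $\delta S(f,a)$, so $Z<\infty$ by (\ref{finite mean}). By (\ref{markov}), $\mu([a])\le e^{-I(F,a)}$, so $\bar F\le Z$. Invariance of $\mu$ gives $\bar F=\delta\int f\,d\mu$ and $N\bar F\ge1$.
\end{proof}

\section{A renewal theorem}\label{renewal section}

In this section, we count the pre-images of a point. We start with an upper bound, which is a form of Kraft's inequality. Let $K=2N$.

\begin{lem}\label{bound}
For every $x\in\Sigma^+$ and $t\in\mathbb R$,
$$\#\{(n,y)\ |\ n\ge0,\ \sigma^ny=x,\ S_nF(y)\le t\}\le Ke^t.$$
\end{lem}

\begin{proof}
Fix $m$. For $z\in\sigma^{-m}(x)$ and $0\le n\le m$, let $s_n(z)=S_nF(\sigma^{m-n}z)$. If $\sigma^ny=x$, then (\ref{markov}) shows that the sum of $e^{-S_mF(z)}$ over $z\in\sigma^{-(m-n)}(y)$ is $e^{-S_nF(y)}$. So the number of pairs with $n\le m$ equals
$$\sum_{\sigma^mz=x}e^{-S_mF(z)}\sum_{\substack{0\le n\le m\\ s_n(z)\le t}}e^{s_n(z)}.$$
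Since $s_{n+N}\ge s_n+1$, each residue class modulo $N$ contributes at most $e^t/(1-e^{-1})<2e^t$ to the inner sum. The outer weights add up to $1$. Now let $m\to\infty$.
\end{proof}

\begin{thm}[Renewal theorem]\label{renewal}
Let $p\in\Lambda_k$, and let $\chi:\mathbb R\to[0,1]$ be a Lipschitz function which vanishes on $(-\infty,0]$. Define
$$U(x,t)=e^{-t}\sum_{n\ge0}\ \sum_{y\in\sigma^{-n}(x)\cap p}\chi\big(t-S_nF(y)\big).$$
Then, for every $x\in\Sigma^+$,
$$\lim_{t\to\infty}U(x,t)=\frac{\mu(p)}{\bar F}\int_0^\infty e^{-s}\chi(s)\,ds.$$
\end{thm}

\begin{proof}
By Lemma \ref{bound}, $0\le U\le K$. Also $U=0$ for $t\le0$. Separating the term $n=0$ gives the renewal equation $U=\Psi+QU$, where
$$\Psi(x,t)=\mathbf 1_p(x)e^{-t}\chi(t)\qquad\text{and}\qquad QU(x,t)=\sum_{\sigma y=x}e^{-F(y)}U\big(y,t-F(y)\big).$$
We write $\iint_T$ for the integral over $\Sigma^+\times(-\infty,T]$ with respect to $d\mu\,dt$. All the integrands below are bounded and vanish for $t\le0$.

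\smallskip\noindent
\emph{Step 1: $U$ is uniformly continuous.}
Suppose that $x$ and $x'$ have the same first $m\ge k$ letters and that $\eta=|t-t'|+\epsilon_m\le1$. Pair each pre-image $y_1\cdots y_nx$ with $y_1\cdots y_nx'$. This preserves membership in $p$. If $L$ is the Lipschitz constant of $\chi$, then paired terms of $e^tU(x,t)$ and $e^{t'}U(x',t')$ differ by at most $L\eta$. Both vanish unless $S_nF(y_1\cdots y_nx)\le t+1$. Lemma \ref{bound} gives $|e^tU(x,t)-e^{t'}U(x',t')|\le L\eta Ke^{t+1}$, and so
$$|U(x,t)-U(x',t')|\le e(L+1)K\eta.$$

\smallskip\noindent
\emph{Step 2: The energy estimate.}
Let $D(y,t)=U(y,t-F(y))-U(\sigma y,t)$, and expand $\iint_TD^2$. Each of the two squares contributes at most $\iint_TU^2$, the first because $F\ge0$ and the second because $\mu$ is invariant. By (\ref{markov}), the cross term is $-2\iint_TU\cdot QU$. Therefore
\begin{equation}\label{energy}
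\iint_TD^2\ \le\ 2\iint_TU\,(U-QU)\ =\ 2\iint_TU\Psi\ \le\ 2K
\end{equation}
for every $T$. So $D$ is square integrable on $\Sigma^+\times\mathbb R$. It is also uniformly continuous, since $U$, $F$ and $\sigma$ are.

It follows that $D(y,t)\to0$ as $t\to\infty$, for every $y$. Otherwise $|D|$ would be bounded away from $0$ on infinitely many disjoint sets $q\times[t_j,t_j+r]$, for a fixed cylinder $q\ni y$ and a fixed $r>0$. This contradicts (\ref{energy}), because $\mu(q)>0$. Applying this at $y,\sigma y,\dots,\sigma^{n-1}y$, we obtain
\begin{equation}\label{transport}
\lim_{t\to\infty}\Big(U\big(y,t-S_nF(y)\big)-U(\sigma^ny,t)\Big)=0\qquad\text{for all }y\text{ and }n.
\end{equation}

\smallskip\noindent
\emph{Step 3: $U$ flattens out.}
For $\tau\in\mathbb R$, let $E_\tau$ be the set of $x$ such that $U(x,t+\tau)-U(x,t)\to0$ as $t\to\infty$. This set is closed by Step 1, and it contains the pre-images of its points by (\ref{transport}). The iterated pre-images of any point are dense, so $E_\tau$ is either empty or all of $\Sigma^+$.

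The numbers $\tau$ with $E_\tau=\Sigma^+$ form a subgroup of $\mathbb R$, which is closed by Step 1. It contains every period of $F$, since (\ref{transport}) shows that $x\in E_{S_nF(x)}$ when $x\in\Fix^n$. By non-arithmeticity, this subgroup is $\mathbb R$.

Fix $x$. We may now change the time shift in (\ref{transport}) at will, so
\begin{equation}\label{flat}
\lim_{t\to\infty}\big(U(y,t-s)-U(x,t)\big)=0
\end{equation}
for every $s\in\mathbb R$ and every iterated pre-image $y$ of $x$. By density and Step 1, (\ref{flat}) holds for every $y\in\Sigma^+$.

\smallskip\noindent
\emph{Step 4: The value of the limit.}
Integrating $\Psi=U-QU$ and using (\ref{markov}), we find
$$\mu(p)\int_0^Te^{-s}\chi(s)\,ds=\iint_T\Big(U(y,t)-U\big(y,t-F(y)\big)\Big)=\int_{\Sigma^+}\int_0^{F(y)}U(y,T-s)\,ds\,d\mu(y).$$
The region $\{(y,s)\ |\ 0\le s\le F(y)\}$ has finite measure $\bar F$. By (\ref{flat}) and bounded convergence, the right side is $\bar F\,U(x,T)+o(1)$ as $T\to\infty$. This proves the theorem.
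\end{proof}

\section{Preparing to count}\label{preparing}

In this section, we count periodic points $x$ with weight $g(x)$ and without the factor $1/n$. Let
$$\Theta_g(t)=\sum_{n\ge1}\ \sum_{x\in\mathcal M_F(n,t)}g(x).$$

\begin{prop}\label{chebyshev}
If $g$ is uniformly continuous and $0\le g\le C(1+F)$, then
$$\lim_{t\to\infty}e^{-t}\,\Theta_g(t)=\frac1{\bar F}\int g\,d\mu.$$
\end{prop}

\begin{proof}
For a cylinder $p=[a_1,\dots,a_n]$, let $I(p)=\sum_iI(F,a_i)$. Then $S_nF\ge I(p)$ on $p$, and the definition of $Z$ gives
\begin{equation}\label{summable}
\sum_{p\in\Lambda_n}\big(\sup_pg\big)e^{-I(p)}\le CZ^n.
\end{equation}
Each $p\in\Lambda_n$ contains at most one point of $\Fix^n$, so $\sum_{x\in\Fix^n}g(x)e^{-S_nF(x)}<\infty$. Since $e^{-t}\le e^{-S_nF(x)}$ on $\mathcal M_F(n,t)$, dominated convergence shows that each single value of $n$ contributes $o(e^t)$ to $\Theta_g(t)$.

Fix $k$ and write $\epsilon=\epsilon_k$. For $p\in\Lambda_k$, let $\Pi(p,t)=\sum_{n\ge k}\#\big(\mathcal M_F(n,t)\cap p\big)$. Discarding the terms with $n<k$, we have
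\begin{equation}\label{sandwich}
\sum_{p\in\Lambda_k}\big(\inf_pg\big)\Pi(p,t)\ \le\ \Theta_g(t)\ \le\ \sum_{p\in\Lambda_k}\big(\sup_pg\big)\Pi(p,t)+o(e^t).
\end{equation}

Choose $z\in p$. For $n\ge k$, the map $x\mapsto y=x_1\cdots x_nz$ is a bijection from $\Fix^n\cap p$ onto $\sigma^{-n}(z)\cap p$. Its inverse repeats the first $n$ letters of $y$ periodically. The points $x$ and $y$ have the same first $n+k$ letters, so $|S_nF(x)-S_nF(y)|\le\epsilon$. This has two consequences.

First, $y$ is determined by $\sigma^ky$, and $S_nF(x)\le t$ implies $S_{n-k}F(\sigma^ky)\le t+\epsilon-I(p)$. By Lemma \ref{bound},
\begin{equation}\label{majorant}
e^{-t}\,\Pi(p,t)\le Ke^{\epsilon}e^{-I(p)}.
\end{equation}

Second, let $U$ be the function of Theorem \ref{renewal} for the cylinder $p$ and the cutoff $\chi$ which rises linearly from $0$ to $1$ on $[0,\epsilon]$ and equals $1$ afterwards. Each $n<k$ contributes at most one term to $U(z,\cdot)$, so
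$$e^{t-\epsilon}\,U(z,t-\epsilon)-k\ \le\ \Pi(p,t)\ \le\ e^{t+2\epsilon}\,U(z,t+2\epsilon).$$
Since $e^{-\epsilon}\le\int_0^\infty e^{-s}\chi(s)\,ds\le1$, Theorem \ref{renewal} shows that the lower and upper limits of $e^{-t}\Pi(p,t)$ lie between $e^{-2\epsilon}\mu(p)/\bar F$ and $e^{2\epsilon}\mu(p)/\bar F$.

By (\ref{summable}) and (\ref{majorant}), the terms in (\ref{sandwich}), multiplied by $e^{-t}$, have a summable majorant which does not depend on $t$. So Fatou's lemma applies in both directions and gives
$$\frac{e^{-2\epsilon_k}}{\bar F}\sum_{p\in\Lambda_k}\mu(p)\inf_pg\ \le\ \liminf_{t\to\infty}\frac{\Theta_g(t)}{e^t}\ \le\ \limsup_{t\to\infty}\frac{\Theta_g(t)}{e^t}\ \le\ \frac{e^{2\epsilon_k}}{\bar F}\sum_{p\in\Lambda_k}\mu(p)\sup_pg.$$
Both sums are within $\var_k(g)$ of $\int g\,d\mu$. Let $k\to\infty$.
\end{proof}

\section{Counting and equidistribution}\label{final}

It remains to remove the weight by partial summation.

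\begin{proof}[Proof of Theorems \ref{counting} and \ref{equidistribution}]
Let $W_g(t)$ be the double sum in Theorem \ref{equidistribution}. By treating the positive and negative parts of $g$ separately, we may assume that $g\ge0$. Since $F-\delta f$ is bounded, Proposition \ref{chebyshev} applies to $g$.

The shift permutes the set $\mathcal M_F(n,s)$, so
$$\Theta_g(s)=\sum_{n\ge1}\frac1n\sum_{x\in\mathcal M_F(n,s)}S_ng(x).$$
The periods of $F$ are $\delta$ times those of $f$ and are at least $1/N$. Hence, for large $t$,
$$W_g(t)=\delta\int_{(0,\delta t]}\frac{d\Theta_g(s)}s=\frac{\Theta_g(\delta t)}t+\delta\int_{1/N}^{\delta t}\frac{\Theta_g(s)}{s^2}\,ds.$$
The last integral is $O(e^{\delta t}/t^2)$, because $\Theta_g(s)=O(e^s)$. Proposition \ref{chebyshev} now gives
$$\lim_{t\to\infty}\frac{\delta t}{e^{\delta t}}\,W_g(t)=\frac{\delta}{\bar F}\int g\,d\mu=\frac{\int g\,d\mu}{\int f\,d\mu}.$$
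This is Theorem \ref{equidistribution}. Since $W_f=M_f$, Theorem \ref{counting} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbits}]
Again we may assume that $g\ge0$. Let $\pi_g(t)$ be the sum over prime orbits. The sum over all closed orbits is $\sum_{j\ge1}\pi_g(t/j)$, while $W_g(t)=\sum_{j\ge1}\frac1j\pi_g(t/j)$. For $j\ge2$, we have $0\le\pi_g(t/j)\le W_g(t/2)$, and this term vanishes once $j>N\delta t$. So the three quantities differ by at most $N\delta t\,W_g(t/2)=O(e^{\delta t/2})$, and the corollary follows from Theorem \ref{equidistribution}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCKM} H. Bray, R. Canary, L.-Y. Kao and G. Martone, \emph{Counting, equidistribution and entropy gaps at infinity with applications to cusped Hitchin representations}, J. Reine Angew. Math. 791 (2022), 1--51; arXiv:2102.08552.

\bibitem{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960), 799--801.

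\bibitem{EFP} P. Erd\H os, W. Feller and H. Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. 55 (1949), 201--204.

\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{GH} Y. Guivarc'h and J. Hardy, \emph{Th\'eor\`emes limites pour une classe de cha\^ines de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 73--98.

\bibitem{IRV} G. Iommi, F. Riquelme and A. Velozo, \emph{Equidistribution and thermodynamics at infinity}, preprint (2026), arXiv:2608.19457.

\bibitem{KK} M. Kesseb\"ohmer and S. Kombrink, \emph{A complex Ruelle--Perron--Frobenius theorem for infinite Markov shifts with applications to renewal theory}, Discrete Contin. Dyn. Syst. Ser. S 10 (2017), 335--352; arXiv:1604.08252.

\bibitem{kesten} H. Kesten, \emph{Renewal theory for functionals of a Markov chain with general state space}, Ann. Probab. 2 (1974), 355--386.

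\bibitem{lalley} S. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989), 1--55.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov Systems: Geometry and Dynamics of Limit Sets}, Cambridge Tracts in Math. 148, Cambridge University Press, 2003.

\bibitem{PP} W. Parry and M. Pollicott, \emph{An analogue of the prime number theorem for closed orbits of Axiom A flows}, Ann. of Math. 118 (1983), 573--591.

\bibitem{PU} M. Pollicott and M. Urba\'nski, \emph{Asymptotic counting in conformal dynamical systems}, Mem. Amer. Math. Soc. 271 (2021), no. 1327; arXiv:1704.06896.

\bibitem{raugi} A. Raugi, \emph{A general Choquet--Deny theorem for nilpotent groups}, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004), 677--683.

\bibitem{roblin} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

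\bibitem{sarig} O. Sarig, \emph{Existence of Gibbs measures for countable Markov shifts}, Proc. Amer. Math. Soc. 131 (2003), 1751--1758.

\end{thebibliography}

\end{document}
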